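\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\U}{\mathrm U}
\newcommand{\Dr}{\mathrm U^D}
\newcommand{\cI}{\mathcal I}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sym}{\operatorname{sym}}
\allowdisplaybreaks

\begin{document}

\title[Drinfeld realisations via a sign twist]{Drinfeld realisations of quantum affine superalgebras via a sign twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
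We give a short proof of the theorem of Xu and Zhang on Drinfeld realisations in types
$\osp(1|2n)^{(1)}$, $\Sl(1|2n)^{(2)}$ and $\osp(2|2n)^{(2)}$. Each of these quantum affine superalgebras is an ordinary quantum affine algebra with its product changed by signs, and the same signs serve for both presentations.
\end{abstract}

\maketitle

\section{Introduction}

A quantum affine algebra can be presented by Chevalley generators or by loop generators. The second presentation and the isomorphism between the two are due to Drinfeld \cite{Dr}. Proofs were developed by Beck \cite{Be} and Jing \cite{Jn}, and completed in all types by Damiani \cite{Da1,Da2}. For superalgebras, loop presentations were found in type $A$ in \cite{Y} and in type $D(2,1;\alpha)$ in \cite{HSTY}. Orthosymplectic types have more recently been studied through braid group actions \cite{BFK,WLZ}.

This paper concerns three series of affine Lie superalgebras $\g$ without isotropic odd roots,
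\begin{equation}\label{eq:g}
\osp(1|2n)^{(1)},\qquad \Sl(1|2n)^{(2)},\qquad \osp(2|2n)^{(2)},\qquad n\ge1.
\end{equation}
Xu and Zhang \cite{XZ1} (see also \cite{XZ2}) defined a Drinfeld realisation $\Dr_q(\g)$ and showed that it is isomorphic to $\U_q(\g)$. They compare $\g$ with the affine Lie algebra $\g'$ having the same Cartan matrix, at the parameter $-q$. To do so they enlarge all four algebras to smash products with $\Z_2^n$. They then quote the quantum correspondence of \cite{Z,XZ3} for the Chevalley presentations, construct a second correspondence for the loop presentations, and compose both with Drinfeld's isomorphism for $\g'$. Finally they restrict the composite to the original superalgebras.

We prove their result, Theorem \ref{thm:main} below, without smash products or quantum correspondences. The point is that the algebras of $\g'$ carry a grading finer than the grading by finite weights, in which $k_i$ has the simple root $\alpha_i$ \emph{modulo $2$} as its degree. One sign function on the grading group turns every $(-q)$-commutator in the defining relations into the corresponding $q$-supercommutator (Lemma \ref{lem:twist}). This treats both presentations and all three series together, and the affine node needs no formula of its own. Up to rescaling generators, the required isomorphism is then Drinfeld's isomorphism itself, as a linear map. The only result we quote is Drinfeld's theorem for the ordinary algebra $\g'$, which \cite{XZ1} also quotes.

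The comparison of $\g$ at $q$ with $\g'$ at $-q$ goes back to Zhang \cite{Z}, and the signs $o_{i,r}$ used below are those of \cite{XZ1}. Twisting a graded algebra by a bicharacter is a standard device \cite{AST}, and our form $b$ is of Frenkel--Kac type \cite{FK}. Clark, Fan, Li and Wang \cite{CFLW} relate the halves of quantum groups and supergroups by such a twist, and the whole algebras after enlarging the Cartan part. Closest to our method is the work of Martin and Tsymbaliuk \cite{MT}, who carry Drinfeld's isomorphism over to two-parameter quantum groups by twisting a bigrading, after doubling the Cartan part. Here a grading modulo $2$ makes any such enlargement unnecessary.

We work over $K=\C(q^{1/2})$ with $q^{1/2}$ an indeterminate, and put $t^{1/2}=\sqrt{-1}\,q^{1/2}$, so that $t=-q$.

\section{The superalgebras and their Drinfeld realisations}

Let $Q$ be the lattice with orthonormal basis $\ve_1,\dots,\ve_n$. Modulo the null root $\delta$, the simple roots of $\g$ are
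\[
\alpha_0=-\theta,\qquad \alpha_i=\ve_i-\ve_{i+1}\quad(1\le i<n),\qquad \alpha_n=\ve_n,
\]
with $\theta$ as in Table \ref{tbl}. Put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The table also lists $\g'$, an integer $d$, and indices with $\theta=\alpha_{i_1}+\dots+\alpha_{i_m}+\alpha_p$.

\begin{table}[h]
\caption{}\label{tbl}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
\hline
$\g$ & $\osp(1|2n)^{(1)}$ & $\Sl(1|2n)^{(2)}$ & $\osp(2|2n)^{(2)}$\\ \hline
$\g'$ & $A_{2n}^{(2)}$ & $B_n^{(1)}$ & $D_{n+1}^{(2)}$\\
$\theta$ & $2\ve_1$ & $\ve_1+\ve_2$ & $\ve_1$\\
$d$ & $1$ & $1$ & $2$\\
$p$ & $1$ & $1$ & $n$\\
$(i_1,\dots,i_m)$ & $(1,2,\dots,n,n,\dots,2)$ & $(2,\dots,n,n,\dots,2)$ & $(1,\dots,n-1)$\\ \hline
\end{tabular}
\end{table}

For $n=1$ the sequence in the first column is $(1)$. In this rank $\Sl(1|2)^{(2)}=\osp(2|2)^{(2)}$, and we use the last column, with $\g'=A_1^{(1)}$ and the empty sequence.

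Our superalgebras are graded by weights in $Q$, and an element of weight $\lambda$ has parity $[\lambda]=(\lambda,\lambda)\bmod 2$. For $x,y$ of weights $\lambda,\mu$ we write
\[
[x,y]_a=xy-(-1)^{[\lambda][\mu]}a\,yx,\qquad [x,y]=[x,y]_1,\qquad
\Ad_x(y)=[x,y]_{q^{(\lambda,\mu)}}.
\]

\begin{defi}[\cite{Z,XZ1}]\label{def:U}
The superalgebra $\U_q(\g)$ has generators $e_i,f_i,k_i^{\pm1}$ $(0\le i\le n)$, of weights $\alpha_i,-\alpha_i,0$, and central generators $k_\delta^{\pm1/2}$ of weight $0$. The $k_i$ commute, $k_i^{-1}$ and $k_\delta^{-1/2}$ are inverse to $k_i$ and $k_\delta^{1/2}$, and $(k_\delta^{1/2})^2=k_0k_{i_1}\cdots k_{i_m}k_p$. The other relations are
\begin{gather}
[k_i,e_j]_{q^{(\alpha_i,\alpha_j)}}=[k_i,f_j]_{q^{-(\alpha_i,\alpha_j)}}=0,\label{eq:ke}\\
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i^{\zeta_i}-q_i^{-\zeta_i}},\label{eq:ef}\\
\Ad_{e_i}^{1-a_{ij}}(e_j)=\Ad_{f_i}^{1-a_{ij}}(f_j)=0\qquad(i\ne j),\label{eq:ee}
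\end{gather}
where $\zeta_n=2$ and $\zeta_i=1$ for $i<n$. Thus $q_i^{\zeta_i}=q$ for all $i\ge1$.
\end{defi}

Omitting $k_\delta^{\pm1/2}$ gives a superalgebra $\U_q^\circ(\g)$. Since we have only adjoined a square root of a central unit, $\U_q(\g)=\U_q^\circ(\g)\oplus\U_q^\circ(\g)k_\delta^{1/2}$.

Let $\cI$ be the set of pairs $(i,r)$, with $1\le i\le n$ and $r\in\Z$, such that $i=n$ or $d\mid r$. Put $d_{nn}=1$, and $d_{ij}=d$ for $(i,j)\neq(n,n)$. Define
\begin{align*}
u_{n,n,r}&=\begin{cases}q^{2r}-q^{-2r}-q^r+q^{-r},&\g=\osp(1|2n)^{(1)},\\
(-1)^r(q^r-q^{-r}),&\text{otherwise},\end{cases}\\
u_{i,j,r}&=\begin{cases}d\,\big(q^{r(\alpha_i,\alpha_j)/d}-q^{-r(\alpha_i,\alpha_j)/d}\big),&d\mid r,\\
0,&d\nmid r,\end{cases}\qquad (i,j)\ne(n,n).
\end{align*}
The symbol $\sym$ denotes the sum over all permutations of the indices $r_1,r_2,\dots$.

\begin{defi}[\cite{XZ1}]\label{def:D}
The superalgebra $\Dr_q(\g)$ has generators $\xi^\pm_{i,r}$ of weight $\pm\alpha_i$, for $(i,r)\in\cI$, and generators of weight zero $\gamma^{\pm1/2}$, $\gamma_i^{\pm1}$ $(1\le i\le n)$ and $\kappa_{i,r}$ $((i,r)\in\cI$, $r\neq0)$. We set $\xi^\pm_{i,r}=\kappa_{i,r}=0$ for $(i,r)\notin\cI$. The relations are as follows.
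\begin{itemize}
\item[(1)] The $\gamma^{\pm1/2}$ are central, the $\gamma_i$ commute, $\gamma^{-1/2}$ and $\gamma_i^{-1}$ are inverse to $\gamma^{1/2}$ and $\gamma_i$, and
\begin{gather}
[\gamma_i,\xi^\pm_{j,r}]_{q^{\pm(\alpha_i,\alpha_j)}}=0,\label{eq:kx}\\
[\kappa_{i,r},\xi^\pm_{j,s}]=\pm\frac{u_{i,j,r}\,\gamma^{\mp|r|/2}}{r(q-q^{-1})}\,\xi^\pm_{j,r+s},\qquad
[\kappa_{i,r},\kappa_{j,s}]=\delta_{r+s,0}\frac{u_{i,j,r}(\gamma^r-\gamma^{-r})}{r(q-q^{-1})^2},\label{eq:hx}\\
[\xi^+_{i,r},\xi^-_{j,s}]=\delta_{ij}\frac{\gamma^{(r-s)/2}\hat\kappa^+_{i,r+s}-\gamma^{(s-r)/2}\hat\kappa^-_{i,r+s}}{q-q^{-1}},\label{eq:xx}\\
[\xi^\pm_{i,r\pm d_{ij}},\xi^\pm_{j,s}]_{q^{(\alpha_i,\alpha_j)}}
+[\xi^\pm_{j,s\pm d_{ij}},\xi^\pm_{i,r}]_{q^{(\alpha_i,\alpha_j)}}=0.\label{eq:quad}
\end{gather}
Here \eqref{eq:quad} is omitted when $\g=\osp(1|2n)^{(1)}$ and $i=j=n$, and
\[
\sum_{r\in\Z}\hat\kappa^\pm_{i,\pm r}z^r=\gamma_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}\kappa_{i,\pm r}z^r\Big).
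\]
\item[(2)] For $i\ne j$ and $\ell=1-a_{ij}$,
\begin{equation}\label{eq:serre}
\sym\Ad_{\xi^\pm_{i,r_1}}\cdots\Ad_{\xi^\pm_{i,r_\ell}}(\xi^\pm_{j,s})=0,
\end{equation}
where the pair $(i,j)=(n,n-1)$ is included only for $\g=\Sl(1|2n)^{(2)}$.
\item[(3)] For $\g=\osp(1|2n)^{(1)}$,
\begin{gather}
\sym\,[[\xi^\pm_{n,r_1\pm1},\xi^\pm_{n,r_2}]_q,\xi^\pm_{n,r_3}]_{q^2}=0,\label{eq:C1}\\
\sym\big([\xi^\pm_{n,r_1\pm2},\xi^\pm_{n,r_2}]_q-q^2[\xi^\pm_{n,r_1\pm1},\xi^\pm_{n,r_2\pm1}]_{q^{-3}}\big)=0,\label{eq:C2}\\
\begin{aligned}
\sym\big(&q\,[[\xi^\pm_{n,r_1\pm1},\xi^\pm_{n,r_2}]_q,\xi^\pm_{n-1,s}]_{q^{-2}}\\
&+(q+q^{-1})[[\xi^\pm_{n-1,s},\xi^\pm_{n,r_1\pm1}]_q,\xi^\pm_{n,r_2}]\big)=0\qquad(n\ge2).
\end{aligned}\label{eq:C3}
\end{gather}
\item[(4)] For $\g=\osp(2|2n)^{(2)}$ and $n\geq2$,
\begin{equation}\label{eq:D}
\sym\,[[\xi^\pm_{n-1,s},\xi^\pm_{n,r_1\pm1}]_q,\xi^\pm_{n,r_2}]=0.
\end{equation}
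\end{itemize}
\end{defi}

In $\Dr_q(\g)$ put $\gamma_\g=\gamma_{i_1}\cdots\gamma_{i_m}\gamma_p$ and
\[
\Xi^\pm=\Ad_{\xi^\pm_{i_1,0}}\cdots\Ad_{\xi^\pm_{i_m,0}}(\xi^\pm_{p,\mp1}).
\]
We can now state \cite[Theorem 2.5]{XZ1}.

\begin{theo}[Main Theorem]\label{thm:main}
For each $\g$ in \eqref{eq:g} there is an isomorphism of superalgebras $\Psi:\U_q(\g)\to\Dr_q(\g)$ with
\begin{equation}\label{eq:Psi}
\begin{gathered}
e_i\mapsto\xi^+_{i,0},\qquad f_i\mapsto\xi^-_{i,0},\qquad k_i\mapsto\gamma_i\qquad(1\le i\le n),\\
e_0\mapsto\Xi^-\gamma\gamma_\g^{-1},\qquad f_0\mapsto c_\g\gamma^{-1}\gamma_\g\,\Xi^+,\qquad
k_0\mapsto\gamma\gamma_\g^{-1},\qquad k_\delta^{1/2}\mapsto\gamma^{1/2},
\end{gathered}
\end{equation}
where $c_\g\in K^\times$ is determined by \eqref{eq:ef}. It maps $\U^\circ_q(\g)$ onto the subalgebra generated by the $\xi^\pm_{i,r}$, the $\gamma_i^{\pm1}$ and $\gamma^{\pm1}$.
\end{theo}

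\begin{rem}
We have corrected the following slips in the printed statement of \cite{XZ1}.
\begin{itemize}
\item[(a)] The sign $\pm$ in \eqref{eq:hx} is missing there. Without it, commuting $\kappa_{n,1}$ with $[\xi^+_{n,0},\xi^-_{n,0}]$ gives $\kappa_{n,1}=0$, and hence $\xi^\pm_{n,r}=0$.
\item[(b)] Expanding \eqref{eq:serre} gives the binomial sums (A) and (B) of \cite[Definition 2.3]{XZ1}, with the range of (B) read as in \cite[\S2.3]{XZ2}. For $j<n-1$, however, (B) must be the commutator of $\xi^\pm_{n,r}$ and $\xi^\pm_{j,s}$, as \eqref{eq:ee} requires. It is printed as an anticommutator.
\item[(c)] The subscript $q^{-2}$ in \eqref{eq:C3} is printed as $q^2$. The same misprint occurs where \cite{XZ1} quotes Drinfeld's relation for $A_{2n}^{(2)}$; compare relation $(S2)$ in \cite[Notation 3.9]{Da2}.
\item[(d)] For the first two series, one factor $\Ad_{\xi^+_{n,0}}$ is missing from the image of $f_0$, which then has the wrong weight.
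\item[(e)] The customary square root $k_\delta^{1/2}$ is not mentioned. It is needed for surjectivity, since the automorphism $\gamma^{1/2}\mapsto-\gamma^{1/2}$, $\kappa_{i,r}\mapsto(-1)^r\kappa_{i,r}$ fixes all $\xi^\pm_{i,r}$, $\gamma_i$ and $\gamma$. The last sentence of the theorem is the version without square roots.
\end{itemize}
\end{rem}

\section{Proof of the main theorem}

\subsection{The ordinary algebras}
Define $\U_t(\g')$ and $\Dr_t(\g')$ by Definitions \ref{def:U} and \ref{def:D}, with primes on the generators, after two changes. All elements are declared even, and $q^{1/2}$ is replaced by $t^{1/2}$ everywhere except in the scalar $u_{n,n,r}$, which is kept. Call the new scalars $u'_{i,j,r}$. In terms of $t$,
\[
u'_{n,n,r}=u_{n,n,r}=\begin{cases}(t^r-t^{-r})\big(t^r+t^{-r}-(-1)^r\big),&\g'=A_{2n}^{(2)},\\ t^r-t^{-r},&\text{otherwise}.\end{cases}
\]
These are the usual quantum affine algebra of $\g'$ and its Drinfeld realisation.

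\begin{theo}[\cite{Dr,Be,Da1,Da2}]\label{thm:Dr}
There is an algebra isomorphism $\rho:\U_t(\g')\to\Dr_t(\g')$ given by the primed version of \eqref{eq:Psi}, for some constant $c_{\g'}\in K^\times$. It maps $\U_t^\circ(\g')$ onto the subalgebra generated by the $\xi'^\pm_{i,r}$, the $\gamma_i'^{\pm1}$ and $\gamma'^{\pm1}$.
\end{theo}

This is the result quoted in \cite[\S3.1]{XZ1}. For readers who wish to check it against \cite{Da2}, where the inverse map is described, the translation is in Appendix \ref{app}.

\subsection{Sign twists}
Let $\Gamma=Q\oplus Q/2Q$. Give the generators the degrees
\begin{gather*}
\deg e'_i=\deg\xi'^+_{i,r}=(\alpha_i,0),\qquad
\deg f'_i=\deg\xi'^-_{i,r}=(-\alpha_i,\alpha_i),\\
\deg k_i'^{\pm1}=\deg\gamma_i'^{\pm1}=(0,\alpha_i),
\end{gather*}
and give the remaining generators degree $0$. The first component is the weight. All defining relations are homogeneous. In particular, both sides of \eqref{eq:ef} and of \eqref{eq:xx} have degree $(0,\alpha_i)$ when $i=j$, because the second component is taken modulo $2$. So $\U_t(\g')$ and $\Dr_t(\g')$ are $\Gamma$-graded.

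Define a bilinear form $b$ on $Q$ as follows: for $1\le i,j\le n$, let $b(\alpha_i,\alpha_j)=1$ if $j-i\in\{0,1\}$, and $b(\alpha_i,\alpha_j)=0$ otherwise. Then
\begin{equation}\label{eq:b}
b(\lambda,\mu)+b(\mu,\lambda)\equiv(\lambda,\mu)+[\lambda][\mu]\pmod 2,
\end{equation}
since both sides are bilinear modulo $2$ and are odd at $(\alpha_i,\alpha_j)$ exactly when $|i-j|=1$. For $g=(\lambda,\nu)$ and $h=(\mu,\nu')$ in $\Gamma$, put
\[
\omega(g,h)=(-1)^{b(\lambda,\mu)+(\nu,\mu)},\qquad
\langle g,h\rangle=(\lambda,\mu)+(\nu,\mu)+(\nu',\lambda)\in\Z/2\Z.
\]
Then $\omega$ is a bicharacter, and \eqref{eq:b} gives
\begin{equation}\label{eq:omega}
\omega(g,h)\,\omega(h,g)=(-1)^{[\lambda][\mu]+\langle g,h\rangle}.
\end{equation}

For a $\Gamma$-graded algebra $A$, let $A^\omega$ be the vector space $A$ with the associative product
\[
x*y=\omega(g,h)\,xy\qquad(x\in A_g,\ y\in A_h).
\]
It is a superalgebra, in which elements of weight $\lambda$ have parity $[\lambda]$. Note that $x*y=xy$ if $y$ has weight $0$ or $x$ has degree $0$. For $x\in A_g$ and $y\in A_h$, call the bracket $[x,y]_{q^N}$ \emph{admissible} if $N\equiv\langle g,h\rangle\pmod2$.

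\begin{lem}\label{lem:twist}
Let $A$ be a $\Gamma$-graded algebra.
\begin{itemize}
\item[(1)] An admissible bracket, computed in the superalgebra $A^\omega$, is
\[
[x,y]_{q^N}=\omega(g,h)\,(xy-t^Nyx).
\]
\item[(2)] A set of homogeneous elements generates the same ideal, and the same subalgebra, in $A$ and in $A^\omega$. If it generates $A$ freely, then it generates $A^\omega$ freely.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:omega}, the bracket in (1) equals $\omega(g,h)\big(xy-(-1)^{\langle g,h\rangle}q^Nyx\big)$, and $(-1)^Nq^N=t^N$. Part (2) holds because a $*$-product of homogeneous elements is their ordinary product up to sign.
\end{proof}

Call the generators of type $e$ or $\xi^+$ \emph{raising}, and those of type $f$ or $\xi^-$ \emph{lowering}. If $x,y$ have weights $\lambda,\mu$, the definition of $\langle\ ,\ \rangle$ gives
\[
\langle\deg x,\deg y\rangle=
\begin{cases}
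(\lambda,\mu)&\text{if $x,y$ involve only raising, or only lowering, generators},\\
(\alpha_i,\mu)&\text{if $\deg x=(0,\alpha_i)$},\\
0&\text{if $x$ is raising and $y$ is lowering, or if $\deg x=0$}.
\end{cases}
\]
It follows that \emph{every bracket in Definitions \ref{def:U} and \ref{def:D}, and in $\Xi^\pm$, is admissible}. For \eqref{eq:C1}--\eqref{eq:D} this uses that $(\alpha_n,\alpha_n)$ and $(\alpha_{n-1},\alpha_n)$ are odd, while $(2\alpha_n,\mu)$ and $(\alpha_{n-1}+\alpha_n,\alpha_n)$ are even.

For $(i,r)\in\cI$ put $o_{i,r}=(-1)^{(n-i)r/d}$. Then $o_{i,r+s}=o_{i,r}o_{i,s}$ and $o_{i,0}=o_{n,r}=1$.

\begin{prop}\label{prop:twist}
For a suitable $c\in K^\times$ there are isomorphisms of superalgebras
\begin{align*}
\psi&:\U_q(\g)\to\U_t(\g')^\omega,& f_0&\mapsto cf'_0,\\
\varphi&:\Dr_q(\g)\to\Dr_t(\g')^\omega,&
\xi^\pm_{i,r}&\mapsto o_{i,r}\,\xi'^\pm_{i,r},\quad \kappa_{i,r}\mapsto-o_{i,r}\,\kappa'_{i,r},
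\end{align*}
which send every other generator $x$ to $x'$.
\end{prop}

\begin{proof}
Let $F$ be the free algebra on the primed generators of either presentation. By Lemma \ref{lem:twist}(2), $F^\omega$ is free on the proposed images. By the same lemma, it suffices to show that each defining relation, evaluated on these images in $F^\omega$, is a non-zero multiple of the corresponding primed relation in $F$.

The relations stated in words are unchanged. By Lemma \ref{lem:twist}(1), each iterated bracket becomes a non-zero multiple of its primed version, and the multiple is unaffected by permuting $r_1,r_2,\dots$. This settles \eqref{eq:ke}, \eqref{eq:ee}, \eqref{eq:kx}, \eqref{eq:serre}, \eqref{eq:C1} and \eqref{eq:D}, as well as \eqref{eq:ef} and \eqref{eq:xx} for $i\ne j$. In the remaining relations we compare the factors acquired by the different terms, using $q-q^{-1}=-(t-t^{-1})$.

\smallskip
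\emph{Relations \eqref{eq:ef} and \eqref{eq:xx} for $i=j$.}
For $i\geq1$ the bracket acquires the sign $(-1)^{b(\alpha_i,\alpha_i)}=-1$ from $\omega$, and the denominator also changes sign. In \eqref{eq:xx} both sides acquire the further factor $o_{i,r+s}$. Indeed $(q-q^{-1})\kappa_{i,r}\mapsto o_{i,r}(t-t^{-1})\kappa'_{i,r}$, so that $\hat\kappa^\pm_{i,r}\mapsto o_{i,r}\hat\kappa'^\pm_{i,r}$. For $i=0$ we choose $c$ to make the two sides of \eqref{eq:ef} match.

\smallskip
\emph{Relations \eqref{eq:hx}.}
If $(i,j)\neq(n,n)$ and $(\alpha_i,\alpha_j)\ne0$, then $(\alpha_i,\alpha_j)\equiv i-j\pmod 2$. Hence $u_{i,j,r}=o_{i,r}o_{j,r}u'_{i,j,r}$ whenever $(i,r),(j,r)\in\cI$, and otherwise both scalars vanish. So the two relations are multiplied by $-o_{i,r}o_{j,s}$ and $o_{i,r}o_{j,s}$ respectively.

\smallskip
\emph{Relation \eqref{eq:quad}.}
For $|i-j|>1$ it follows from \eqref{eq:serre} in both algebras, and we discard it. Fix the sign $\pm$ and write $g_i=\deg\xi'^\pm_{i,r}$. The factors acquired by the two terms have ratio $(-1)^{i-j}\omega(g_i,g_j)\omega(g_j,g_i)$. This is $1$ for $i=j$, and by \eqref{eq:omega} it is also $1$ for $|i-j|=1$.

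\smallskip
\emph{Relations \eqref{eq:C2} and \eqref{eq:C3}.}
In \eqref{eq:C2} both brackets acquire the factor $\omega(g_n,g_n)$, and $q^2=t^2$. In \eqref{eq:C3} both double brackets acquire the factor $o_{n-1,s}\,\omega(g_n,g_n)$, because $\omega^2=1$. Both coefficients $q$ and $q+q^{-1}$ change sign when written in terms of $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The map $\rho$ preserves $\Gamma$-degrees. For $e'_0$ and $f'_0$ this is the computation
\[
\deg(\Xi'^-\gamma'\gamma_\g'^{-1})=(-\theta,\theta)+(0,\theta)=(\alpha_0,0),\qquad
\deg(\gamma'^{-1}\gamma'_\g\,\Xi'^+)=(\theta,\theta)=(-\alpha_0,\alpha_0),
\]
and for the other generators it is clear. So the same linear map is an isomorphism of superalgebras $\U_t(\g')^\omega\to\Dr_t(\g')^\omega$. Put
\[
\Psi=\varphi^{-1}\circ\rho\circ\psi:\U_q(\g)\stackrel{\sim}{\longrightarrow}\Dr_q(\g).
\]
By Lemma \ref{lem:twist}(1), $\varphi(\Xi^\pm)$ equals $\Xi'^\pm$ up to sign. Hence $\Psi$ satisfies \eqref{eq:Psi} for some $c_\g\in K^\times$, except possibly for the sign of $\Psi(e_0)$. If that sign is wrong, we compose with the automorphism that negates $e_0$ and $f_0$. The constant $c_\g$ is determined by \eqref{eq:ef}, since $k_0\ne k_0^{-1}$. The assertion about $\U_q^\circ(\g)$ follows from Theorem \ref{thm:Dr} and Lemma \ref{lem:twist}(2). \qed

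\medskip
We note that the argument is reversible, because $(A^\omega)^\omega=A$. Thus Theorem \ref{thm:main} is equivalent to Theorem \ref{thm:Dr}, and any proof that did not quote Drinfeld's theorem for $\g'$ would contain a new proof of it.

\appendix
\section{The form of Drinfeld's theorem used above}\label{app}

This appendix concerns only the ordinary algebras. The formulas for $\rho(e'_0)$ and $\rho(f'_0)$ are due to Drinfeld \cite{Dr}; see also \cite[Theorems 2.2 and 3.2]{Jn}. The complete proof in \cite{Da1,Da2} describes $\rho^{-1}$ by braid operators instead, so we derive Theorem \ref{thm:Dr} from that description. Numbers refer to the arXiv version of \cite{Da2}, whose parameter $q$ is our $t^{1/2}$. The nodes are numbered as in Table \ref{tbl}.

\subsection*{The presentation}
Adjoin $C^{1/2}$ to the algebra of \cite[Definition 3.1]{Da2}. With $\eta_i=(t_i-t_i^{-1})/(t-t^{-1})$, put
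\[
\gamma'^{1/2}=C^{1/2},\quad \gamma'_i=k_i,\quad \xi'^+_{i,r}=\eta_iX^+_{i,r},\quad
\xi'^-_{i,r}=X^-_{i,r},\quad \kappa'_{i,r}=\eta_iC^{-r/2}H_{i,r}.
\]
Then \eqref{eq:kx}--\eqref{eq:xx} become her relations $(KX^\pm)$, $(HX^\pm)$, $(HH)$ and $(XX)$. Apart from the redundant cases of \eqref{eq:quad}, the relations \eqref{eq:quad}--\eqref{eq:D} become her relations $(DR)$ and their images under the anti-involution $\Omega$. All these hold in her algebra and imply its defining relations \cite[Remarks 3.6, 3.7 and 3.10]{Da2}. So we have obtained $\Dr_t(\g')$.

The main theorem of \cite{Da2} says that the map of \cite[Definition 4.1]{Da2} is an isomorphism from her algebra onto the Drinfeld--Jimbo algebra with generators $E_i,F_i,K_i^{\pm1}$. This map commutes with $\Omega$, and sends
\[
X^+_{i,0}\mapsto E_i,\quad X^-_{i,0}\mapsto F_i,\quad k_i\mapsto K_i,\quad C\mapsto K_\delta,\quad
X^-_{p,1}\mapsto\pm T_{\lambda_p}(F_p).
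\]
Here we use the affine root lattice, so $\alpha_0=\delta-\theta$, and $\lambda_p$ is the translation with $\lambda_p(\alpha_j)=\alpha_j-\delta_{jp}\delta$ for $j\ge1$. Identify the two algebras, and write $\doteq$ for equality up to a factor in $K^\times$. It remains to prove that
\begin{equation}\label{eq:e0}
\Xi'^-\doteq K_0^{-1}E_0 .
\end{equation}
Applying $\Omega$ then gives $\Xi'^+\doteq F_0K_0$, and Theorem \ref{thm:Dr} follows on rescaling the $E_i$ and $F_0$.

\subsection*{The affine generator}
Let $\U^+$ be generated by the $E_i$. We use Lusztig's bilinear form on $\U^+$ and the maps ${}_jr$ and $r_j$, which are adjoint, up to scalars, to left and right multiplication by $E_j$ \cite[1.2.13]{L}. In particular ${}_jr$ commutes with $r_i$.

Put $w=\lambda_ps_p$ and $\beta=w(\alpha_p)=\delta-\alpha_p$. Then $T_{\lambda_p}=T_wT_p$, so $X^-_{p,1}\doteq K_\beta^{-1}v$, where $v=T_w(E_p)$ is a non-zero element of $\U^+_\beta$. For $j\ge1$ the roots $w^{-1}(\alpha_j)$ and $s_j(\beta)$ are positive, so $T_j(v)=T_{s_jw}(E_p)$ lies in $\U^+$. By \cite[38.1.6]{L} this means that ${}_jr(v)=0$. Thus $v$ is orthogonal to $J=\sum_{j\ge1}E_j\U^+$.

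If $x\in\U^+_\mu$ and ${}_jr(x)=0$, the commutation formula \cite[3.1.6]{L} gives
\[
\Ad_{F_j}(K_\mu^{-1}x)\doteq K_\mu^{-1}[F_j,x]\doteq K_{\mu-\alpha_j}^{-1}\,r_j(x).
\]
Iterating, we obtain $\Xi'^-\doteq(E_0E_{i_1}\cdots E_{i_m},v)\,K_0^{-1}E_0$. We must show that this pairing is not zero.

The form is non-degenerate \cite[33.1.3]{L}, so $v$ pairs non-trivially with some word of weight $\beta$. This word is not in $J$, so it has the form $E_0E_{j_1}\cdots E_{j_m}$ with all $j_k\ge1$. The Serre relations give $E_0E_j^{1-a_{j0}}\in J$ for $j\geq1$. Hence, modulo $J$, the words $E_0E_{l_1}\cdots E_{l_k}$ with $l_1,\dots,l_k\ge1$ span a graded quotient of the finite dimensional simple module of type $B_n$ with lowest weight $-\theta$ \cite[5.9 and 5.15]{Ja}. So each partial sum $\mu_k=-\theta+\alpha_{j_1}+\dots+\alpha_{j_k}$ is a weight of that module, and its $\ell^1$-norm in the basis $\ve_1,\dots,\ve_n$ is at most that of $\theta$. This bound leaves just one path from $-\theta$ to $-\alpha_p$.
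\begin{itemize}
\item If $\theta=\ve_1$, the path is $-\ve_1,-\ve_2,\dots,-\ve_n$.
\item If $\theta=\ve_1+\ve_2$, then $\alpha_1$ does not occur in $\theta-\alpha_p=2\ve_2$. So $\mu_k+\ve_1$ has norm at most $1$, and runs through $-\ve_2,\dots,-\ve_n,0,\ve_n,\dots,\ve_2$.
\item If $\theta=2\ve_1$, the first step must add $\alpha_1$. For $n=1$ this ends the path. For $n\ge2$ it leads to $-\ve_1-\ve_2$, and the path continues as in the previous case.
\end{itemize}
Therefore $(j_1,\dots,j_m)=(i_1,\dots,i_m)$, which proves \eqref{eq:e0}.

\end{document}
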